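\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[british]{babel}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\epsilon}
\newcommand{\eul}{\mathrm{e}}
\newcommand{\prob}[1]{\mathbb{P}\left[#1\right]}
\newcommand{\expn}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\IND}{\mathbf{1}}
\newcommand{\sm}{\setminus}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\aut}{aut}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title{Expectation thresholds for induced subgraphs\\ of random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
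\maketitle

\begin{abstract}
We prove an induced analogue of the second Kahn--Kalai conjecture. For every graph $H$ and every $0<p<1$, the least $n$ for which $G(n,p)$ is likely to contain an induced copy of $H$ is within a factor $O(\log |H|)$ of the first moment bound, and this is best possible. If $H$ has bounded degree, the factor is a constant, and subgraphs with many more than $1/p$ vertices need only a factor $1+\eps$.
\end{abstract}

\section{Introduction}

This paper is about which graphs occur as \emph{induced} subgraphs of the binomial random graph $G(n,p)$. We write $q=\frac1{1-p}$ throughout.

The oldest instance of the problem concerns edgeless graphs. For constant $p$, Grimmett and McDiarmid~\cite{GM} and Bollob\'as and Erd\H{o}s~\cite{BE} showed that with high probability (\textbf{whp}) the independence number is close to its first moment bound, which is about $2\log_q(np)$. Frieze~\cite{Frieze} extended this to sparse random graphs, with an error of only $\eps/p$ once $np$ is a large constant. Erd\H{o}s and Palka~\cite{EP} and Fernandez de la Vega~\cite{FdlV} found the same asymptotics for the largest induced tree, in the dense and the sparse case respectively.

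Finding a \emph{prescribed} graph is harder. In dense random graphs the second moment method is often enough, as in the work of Ruci\'nski~\cite{Rucinski}, Dragani\'c~\cite{Draganic}, Alon~\cite{Alon} and Surya, Warnke and Zhu~\cite{SWZ}. In sparse random graphs, progress has come one family at a time. Cooley, Dragani\'c, Kang and Sudakov~\cite{CDKS} reached the first moment bound asymptotically for matchings. Dragani\'c, Glock and Krivelevich~\cite{DGK} did so for disjoint copies of a fixed tree, and for paths and cycles. It is conjectured in~\cite{CDKS} that $G(n,d/n)$ contains any given bounded degree tree of order $(2-\eps)\frac nd\log d$ as an induced subgraph, and Gir\~ao and Hurley~\cite{GH} obtained order $\Omega(n/(d\log^2 d))$.

All these results are evidence that the only obstacle to an induced copy of $H$ is a subgraph whose expected count is too small. For ordinary containment, this principle is the second conjecture of Kahn and Kalai~\cite{KK}, which allows the loss of a logarithmic factor in $p$. After the abstract threshold theorems of~\cite{FKNP,PP} and the partial results in~\cite{MNSZ1,DKP,Tran}, a proof was recently announced in~\cite{OpenAI}. These theorems concern properties that are preserved by adding edges, which induced containment is not. Moreover, even doubling $p$ roughly halves $2\log_q(np)$ when $p$ is small. Our aim is to establish the principle for induced subgraphs without changing $p$ at all.

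\subsection{Arbitrary induced subgraphs}

Induced containment is monotone in the number of vertices, so we look for a threshold in $n$. Let $n_c(H,p)$ be the least $n$ such that $G(n,p)$ contains an induced copy of $H$ with probability at least $1/2$. For a graph $F$ and real $n>0$, put
\[
\mu_n(F)=\frac{n^{|F|}}{\aut(F)}\,p^{e(F)}(1-p)^{\binom{|F|}{2}-e(F)}.
\]
This is an upper bound for the expected number of induced copies of $F$ in $G(n,p)$. The \emph{expectation threshold} $n_E(H,p)$ is the least real $n$ such that $\mu_n(F)\ge1$ for all induced subgraphs $F$ of $H$. Markov's inequality gives $n_c\ge n_E/2$. Our main result is a converse.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that for every $0<p<1$, every $\Delta\ge2$ and every graph $H$ with at least two vertices and maximum degree at most $\Delta$,
\[
n_c(H,p)\le C\min\{\log|H|,\ \Delta^4\}\cdot n_E(H,p).
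\]
\end{theorem}

No relation between $H$, $\Delta$ and $p$ is assumed, so the logarithmic bound holds for all graphs. It is attained by subdivided cliques (Remark~\ref{rem:tight}). For graphs of bounded degree, the theorem determines $n_c$ up to a constant factor at every density.

The two bounds have different proofs. For the logarithmic one, we view $G(n,p)$ as the graph induced by a random set of vertices in a fixed, much larger random graph. The property then becomes increasing, and the edges and non-edges of $H$ are treated alike. This makes the spread method available, with vertices as the ground set (Section~\ref{sec:sampling}).

\subsection{Induced subgraphs of bounded degree}

When $np$ is constant, the graphs of interest have linear order, and a logarithmic loss is unaffordable. The next theorem removes it. It also shows that for large subgraphs not even a constant factor is lost.

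\begin{theorem}\label{thm:bounded}
For every $\eps>0$ there is $C$ such that the following holds for all $n\in\mathbb N$, $0<p<1$ and $\Delta\ge2$, where $K=C\Delta^4$. Let $H$ be a graph of maximum degree at most $\Delta$ whose induced subgraphs $F$ all satisfy
\begin{equation}\label{eq:hyp}
\mu_n(F)\ge
\begin{cases}
K^{|F|}&\text{if }|F|\le K/p,\\
(1+\eps)^{|F|}&\text{if }|F|>K/p.
\end{cases}
\end{equation}
Then $G(n,p)$ contains an induced copy of $H$ with probability at least $1-\Phi^{-1/3}$, where $\Phi$ is the minimum of $\mu_n(F)$ over the induced subgraphs with $|F|\ge1$.
\end{theorem}

Multiplying $n$ by $t$ multiplies $\mu_n(F)$ by $t^{|F|}$. So~\eqref{eq:hyp} asks that $n$ exceed the first moment bound by a factor $K$ for small subgraphs, and by a factor $1+\eps$ for large ones. Under this hypothesis, $H$ appears \textbf{whp} if and only if $\Phi\to\infty$. Particular families now require only a first moment calculation, and we give two examples.

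\begin{cor}\label{cor:density}
For all $\eps>0$ and $r\ge1$ there is $d_0$ such that the following holds whenever $d=np^r\ge d_0$. Let $H$ have at most $(2-\eps)\log_q d$ vertices and maximum degree at most $d^{\eps/11}$, and suppose that $e(J)+1\le r|J|$ for every connected subgraph $J$ of $H$. Then \textbf{whp} $G(n,p)$ contains an induced copy of $H$.
\end{cor}

This applies to all $r$-degenerate graphs of bounded degree, such as $r$th powers of paths and, with $r=2$, square grids. It also applies to disjoint copies of a fixed clique or cycle $J$, with $r=(e(J)+1)/|J|$. For each of these four examples the first moment shows that the constant $2$ is optimal when $p\le0.99$. The case $r=1$ contains the conjecture from~\cite{CDKS}. The second example uses the full precision of Theorem~\ref{thm:bounded}.

\begin{cor}\label{cor:forests}
For all $\eps>0$ and $\Delta$ there is $d_0$ such that the following holds for $d_0/n\le p\le0.99$. If $T$ is a forest of maximum degree at most $\Delta$ with $\mu_n(T)\ge(1+\eps)^{|T|}$, then \textbf{whp} $G(n,p)$ contains an induced copy of $T$.
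\end{cor}

For edgeless $T$ this is Frieze's theorem. For a tree $T$ and $p=o(1)$, it places the transition from appearance to non-appearance at
\[
|T|=2\log_q(np)-\frac2p\left(\frac{\log\aut(T)}{|T|}\pm\eps\right).
\]
Thus the shape of the tree affects the second order term only through its number of automorphisms.

We now outline the proof of Theorem~\ref{thm:bounded}. In sparse random graphs the second moment is too large, because the counts of small subgraphs fluctuate. The remedy in~\cite{Frieze,CDKS,DGK} is a concentration inequality. This loses a few vertices, and for a general $H$ we know of no way to put them back. It was asked in~\cite{DGK} whether one could instead use a weighted second moment, as Dani and Moore~\cite{DM} did for independent sets. We do this with weights of \emph{both signs}: all we need is a random variable $Y$ that is close to $1$ in $L^2$ and vanishes when there is no induced copy of $H$.

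The normalised number of induced copies of $H$ has an orthogonal expansion $\sum_{S\subseteq V(H)}\Xi_{H[S]}$. Define a formal product by letting $\Xi_A$ times $\Xi_B$ be $\Xi_{A\sqcup B}$. Every formal multiple of the expansion vanishes when $H$ is absent, so we would like to multiply by its inverse. By the identity of Cartier and Foata~\cite{CF}, the inverse is a signed sum over heaps~\cite{Viennot} of connected subgraphs of $H$. This series diverges in $L^2$, and we truncate it by limiting both the size of a heap and the number of times it uses each isomorphism type. Section~\ref{sec:second} carries this out. The terms that fail to cancel are estimated in Sections~\ref{sec:counting} and~\ref{sec:summing}.

\subsection{Notation}

We write $|F|$, $e(F)$ and $\aut(F)$ for the numbers of vertices, edges and automorphisms of $F$, and $\sqcup$ for disjoint union. The number of sets $S\subseteq V(G)$ with $G[S]\cong F$ is $\ind(F,G)$. The graph with no vertices is allowed, and has $\mu_n=1$. Logarithms are natural, and $\lambda=\log q\ge p$. In Sections~\ref{sec:second}--\ref{sec:summing} we abbreviate $\mu=\mu_n$ and $\mu(S)=\mu(H[S])$, and $H$ has maximum degree at most $\Delta$, where $\Delta\ge2$.

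\section{Second moment}\label{sec:second}

In this section we bound the probability that $H$ is absent by an explicit sum. Let $G$ be distributed as $G(N,p)$, where $N$ is Poisson with mean $n$. The $j$th factorial moment of $N$ is $n^j$, so $\expn{\ind(F,G)}=\mu(F)$. Define
\[
L_F=\frac{\ind(F,G)}{\mu(F)}\qquad\text{and}\qquad \Xi_F=\sum_{S\subseteq V(F)}(-1)^{|F|-|S|}L_{F[S]}.
\]
Expansions of this kind are a classical tool for subgraph counts; see~\cite{Janson}.

\begin{prop}\label{prop:xi}
For every graph $F$ we have $\expn{\Xi_F^2}=1/\mu(F)$. If $G$ has no induced copy of $H$, then $\sum_{S\subseteq V(H)}\Xi_{H[S]\sqcup A}=0$ for every graph $A$.
\end{prop}

\begin{proof}
Let $\pi(F)=p^{e(F)}(1-p)^{\binom{|F|}2-e(F)}$, so that $L_F$ is the number of induced embeddings of $F$ divided by $n^{|F|}\pi(F)$. The overlap of induced embeddings of $F$ and $F'$ is described by an isomorphism from some $F[S]$ to some $F'[S']$. The expected number of pairs with a given overlap is $n^{|F|+|F'|-|S|}\pi(F)\pi(F')/\pi(F[S])$. Hence
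\[
\expn{L_FL_{F'}}=\sum_{S\subseteq V(F)}\ \sum_{S'\subseteq V(F')}\frac{\IND\{F[S]\cong F'[S']\}}{\mu(F[S])}.
\]
M\"obius inversion in both arguments gives $\expn{\Xi_F\Xi_{F'}}=\IND\{F\cong F'\}/\mu(F)$. It also gives
\[
\sum_{S\subseteq V(H)}\Xi_{H[S]\sqcup A}=\sum_{B\subseteq V(A)}(-1)^{|A|-|B|}L_{H\sqcup A[B]},
\]
and each term on the right is zero if $H$ is absent.
\end{proof}

A \emph{piece} is a non-empty set $P\subseteq V(H)$ such that $H[P]$ is connected. Its \emph{type} is the isomorphism class of $H[P]$, and $N_J$ is the number of pieces of type $J$. Two vertex sets \emph{touch} if they intersect or are joined by an edge. By taking components, we identify the subsets of $V(H)$ with the families of pairwise non-touching pieces.

A \emph{heap} $h$ is a finite sequence of pieces, considered up to exchanging consecutive terms that do not touch. We write $\#h$ for the number of terms, $F_h$ for the disjoint union of the graphs $H[P]$ over all terms, and $|h|=|F_h|$ for the \emph{size} of $h$. The \emph{level} of a term is $1$ if no earlier term touches it, and otherwise one more than the highest level of an earlier term that does. Exchanges preserve levels and can be used to sort the terms by level. A heap is therefore determined by its levels $S_1,S_2,\ldots\subseteq V(H)$, and each component of $S_{i+1}$ touches $S_i$. We call $S_1$ the \emph{bottom}. It consists of the terms that can be moved to the front.

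\begin{prop}\label{prop:pieces}
For every $S\subseteq V(H)$,
\begin{align}
\sum_{P\text{ touching }S}y^{|P|}&\le3y\Delta|S|&&\text{if }0<y\le\tfrac1{6\Delta},\label{eq:pieces}\\
\sum_{h\text{ with bottom }S}y^{|h|}&\le(2y)^{|S|}&&\text{if }0<y\le\tfrac1{12\Delta}.\label{eq:heaps}
\end{align}
\end{prop}

\begin{proof}
A vertex lies in at most $(\eul\Delta)^{j-1}$ subtrees of order $j$ (see~\cite[Lemma~2]{BFM}), and so in at most that many pieces of order $j$. The pieces through one vertex thus contribute at most $2y$. A piece touching $S$ contains one of at most $(\Delta+1)|S|\le\frac32\Delta|S|$ vertices, which proves~\eqref{eq:pieces}.

We prove~\eqref{eq:heaps} for heaps with at most $t$ levels, by induction on $t$; the case $t=1$ is clear. Summing over the possibly empty second level $S'$, we obtain the bound
\[
y^{|S|}\sum_{S'}(2y)^{|S'|}\le y^{|S|}\exp\Big(\sum_{P\text{ touching }S}(2y)^{|P|}\Big)\le y^{|S|}\eul^{|S|/2}\le(2y)^{|S|}.\qedhere
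\]
\end{proof}

Fix a real number $M>0$. A type $J$ is \emph{overfull} in a heap if more than $|J|N_J$ terms have that type. A heap is \emph{admissible} if it has size at most $M$ and no overfull type. The \emph{size} of a pair $(S,h)$ is $|S|+|h|$.

\begin{lemma}\label{lem:second}
There is a set $\cR$ of pairs $(S,h)$ of positive size, with $S\subseteq V(H)$ and $h$ admissible, such that $\cR$ has at most $(192\Delta)^m$ pairs of size $m$ for each $m\le M$, and
\[
\prob{G(n,p)\text{ has no induced }H}\le2\Big(\sum_{(S,h)\in\cR}\mu(H[S]\sqcup F_h)^{-1/2}\Big)^2.
\]
\end{lemma}

\begin{proof}
Consider the finite sum
\[
Y=\sum_{h\text{ admissible}}\ \sum_{S\subseteq V(H)}(-1)^{\#h}\,\Xi_{H[S]\sqcup F_h}.
\]
By Proposition~\ref{prop:xi}, $Y=0$ if $G$ has no induced $H$. The pair of size zero contributes $1$.

To a pair $(S,h)$ associate the heap $g$ obtained by writing the components of $S$ in front of $h$. Then $F_g=H[S]\sqcup F_h$. The pairs associated with a given $g$ correspond bijectively to the sets of bottom pieces of $g$ whose deletion leaves an admissible heap. Suppose that $|g|\le M$ and that $g$ has a bottom piece $P$ whose type is not overfull in $g$. Whether or not we delete $P$ then has no effect on admissibility, but changes the sign. So the pairs associated with $g$ cancel. Let $\cR$ consist of all the remaining pairs of positive size. Markov's inequality, the triangle inequality in $L^2$ and Proposition~\ref{prop:xi} give
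\[
\prob{G\text{ has no induced }H}\le\expn{(Y-1)^2}\le\Big(\sum_{(S,h)\in\cR}\mu(H[S]\sqcup F_h)^{-1/2}\Big)^2.
\]
As $n$ is an integer, $\prob{N\le n}\ge1/2$. The claimed inequality follows by monotonicity in the number of vertices.

It remains to count the pairs in $\cR$ of size $m\le M$. Let $\mathcal J$ be the set of overfull types of the associated heap $g$. Then $\sum_{J\in\mathcal J}|J|^2N_J\le m$. In particular $\sum_{J\in\mathcal J}|J|^2\le m$, so the number of choices for $\mathcal J$ is at most
\[
2^m\prod_J\big(1+2^{-|J|^2}\big)\le2^m\exp\Big(\sum_{j\ge1}2^{\binom j2-j^2}\Big)\le4^m.
\]
At most $m$ pieces have a type in $\mathcal J$, and all bottom pieces of $g$ are among them. This leaves at most $2^m$ choices for the bottom. There are then at most $(12\Delta)^m$ choices for $g$ by~\eqref{eq:heaps}, and at most $2^m$ for $(S,h)$.
\end{proof}

\section{Counting}\label{sec:counting}

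We will take $M$ of order $1/\lambda$, so that the non-edges at a heap cost little. This may be far smaller than $|H|$, so the pairs of size greater than $M$ cannot be counted crudely. Here we prepare the estimates that handle them. Both rest on the fact that the number of non-edges grows quadratically.

Assume that~\eqref{eq:hyp} holds with $C$ large. Let $\nu(F)=\eul^{\lambda\binom{|F|}2}\mu(F)$. If $F$ has $r_J$ components of type $J$ for each $J$, then
\begin{equation}\label{eq:product}
\nu(F)=\prod_J\frac{\nu(J)^{r_J}}{r_J!}.
\end{equation}
Every set $S\subseteq V(H)$ of size $s$ satisfies
\begin{equation}\label{eq:nu}
\nu(H[S])\ge K^s\eul^{\frac\lambda2\binom s2}.
\end{equation}
This is immediate if $s\le K/p$. Otherwise it follows from $\mu(S)\ge1$ and $\frac\lambda2\binom s2\ge Ks/8\ge s\log K$.

Define the \emph{surplus} of a piece $P$ of type $J$ by
\[
\gamma(P)=\log\frac{\nu(J)}{N_J}-|J|\log\frac K{10\Delta}.
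\]
The surplus $\gamma(S)$ of a set is the sum over its components, and that of a heap is the sum over its terms.

\begin{lemma}\label{lem:surplus}
Every $S\subseteq V(H)$ satisfies $\frac\lambda2\binom{|S|}2\le\gamma(S)\le\lambda\binom{|S|}2+\log\mu(S)$. In particular, all surpluses are non-negative.
\end{lemma}

\begin{proof}
If $S$ has $r_J$ components of type $J$, then by~\eqref{eq:product},
\begin{equation}\label{eq:gamma}
\eul^{\gamma(S)}=\Big(\frac{10\Delta}K\Big)^{|S|}\nu(H[S])\prod_J\frac{r_J!}{N_J^{r_J}}.
\end{equation}
The upper bound follows since $r_J\le N_J$.

For the lower bound, it suffices to consider a set $S$ minimising $f(S)=\gamma(S)-\frac\lambda2\binom{|S|}2$. Let $P$ be a component of $S$. If a piece $P'$ of the same type did not touch $S$, we would have
\[
f(S\cup P')+f(S\sm P)=2f(S)-\tfrac\lambda2|P|^2,
\]
contradicting minimality. So every piece whose type occurs among the components of $S$ touches $S$. With $y=1/(6\Delta)$, we deduce from~\eqref{eq:pieces} that
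\[
\prod_J\frac{N_J^{r_J}}{r_J!}\le y^{-|S|}\exp\Big(\sum_{J:\,r_J>0}N_Jy^{|J|}\Big)\le(6\Delta)^{|S|}\eul^{|S|/2}\le(10\Delta)^{|S|}.
\]
Together with~\eqref{eq:gamma} and~\eqref{eq:nu}, this gives $f(S)\ge0$.
\end{proof}

It follows that few pieces have small surplus, however large $H$ is.

\begin{lemma}\label{lem:few}
For $\theta>0$ and $0<y\le\frac1{6\Delta}$, we have $\sum_Py^{|P|}\eul^{-\theta\gamma(P)}\le3y\Delta\big(1+\frac4{\theta\lambda}\big)$.
\end{lemma}

\begin{proof}
For $t\ge0$, let $S$ be the union of a maximal family of pairwise non-touching pieces of surplus at most $t$. Then $\frac\lambda2\binom{|S|}2\le\gamma(S)\le t|S|$, so $|S|\le1+4t/\lambda$. Every piece of surplus at most $t$ touches $S$, and~\eqref{eq:pieces} yields
\[
\sum_{P:\,\gamma(P)\le t}y^{|P|}\le3y\Delta(1+4t/\lambda).
\]
Multiply by $\theta\eul^{-\theta t}$ and integrate over $t\ge0$.
\end{proof}

The next lemma will show that two large sets of the same size, both with small expectation, almost coincide.

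\begin{lemma}\label{lem:uncross}
If $S,S'\subseteq V(H)$ have size $s$ and $|S\sm S'|=a$, then
\[
\mu(S\cup S')\,\mu(S\cap S')\le4^s\,2^{\Delta a}\,\eul^{-pa^2/2}\mu(S)\,\mu(S').
\]
\end{lemma}

\begin{proof}
Let $I=S\cap S'$, let $E_0$ be the set of edges between $S\sm I$ and $S'\sm I$, and let $x=|E_0|\le\Delta a$. Let $\mathcal A$ and $\mathcal A'$ be the setwise stabilisers of $I$ in the automorphism groups of $H[S]$ and $H[S']$. Each has index at most $2^s$. Consider the pairs $(\varphi,E)$, where $\varphi$ is an automorphism of $H[I]$ and $E$ is an $x$-subset of $(S\sm I)\times(S'\sm I)$. The group $\mathcal A\times\mathcal A'$ acts on them by
\[
(\sigma,\tau)\cdot(\varphi,E)=\big(\sigma\varphi\tau^{-1},(\sigma\times\tau)(E)\big).
\]
If $(\sigma,\tau)$ fixes $(\mathrm{id},E_0)$, then $\sigma$ and $\tau$ are the restrictions of an automorphism of $H[S\cup S']$. By the orbit--stabiliser theorem,
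\[
4^{-s}\aut(H[S])\aut(H[S'])\le\binom{a^2}x\aut(H[I])\aut(H[S\cup S']).
\]
Writing $B$ for a binomial variable with parameters $a^2$ and $p$, we conclude that
\[
\frac{\mu(S\cup S')\mu(I)}{\mu(S)\mu(S')}\le4^s\,\prob{B=x}\le4^s2^x\,\expn{2^{-B}}\le4^s2^x\eul^{-pa^2/2}.\qedhere
\]
\end{proof}

\section{Summing}\label{sec:summing}

We now estimate the sum in Lemma~\ref{lem:second}, and then derive the two corollaries.

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
We may assume that $\eps\le1$. Put
\[
\eta=\frac{\log(1+\eps)}{28},\qquad M=\frac\eta\lambda,\qquad z=\frac{\eta^2}{300\Delta}.
\]
Choose $0<\kappa\le\eul^{-7\eta}$ sufficiently small, and then $C$ sufficiently large in terms of $\eta$ and $\kappa$. Let $\delta=\sqrt{(3\Delta+4\log K)/K}$. Since $K=C\Delta^4$, we can ensure that for all $\Delta\ge2$,
\begin{equation}\label{eq:constants}
\eta^{-1/2}(20\Delta/K)^{1/3}\le\kappa z,\qquad K^{-1/4}\le\kappa z,\qquad2\delta\log(1/z)\le\eta/2.
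\end{equation}
Let $\cR$ be given by Lemma~\ref{lem:second}.

\medskip\noindent\emph{A single pair.}
Consider $(S,h)\in\cR$ with $|S|=s$, $|h|=j$ and $m=s+j$. By~\eqref{eq:product}, $1/\nu(F_h)$ is a product with one factor $i/\nu(J)$ for each term $P$ of $h$, where $P$ is the $i$th term of type $J$. As $h$ is admissible, $i\le|J|N_J$, so this factor is at most $(20\Delta/K)^{|P|}\eul^{-\gamma(P)}\le1$. Hence
\[
\nu(F_h)^{-1}\le(20\Delta/K)^j\eul^{-\gamma(h)}.
\]
If $j>0$, then some factor has $i=1$ and is at most $1/\Phi$. If $s>0$, then $\mu(S)\ge\Phi$. In either case $\mu(S)\nu(F_h)\ge\Phi$.

We have $\aut(H[S]\sqcup F_h)\le\binom mj\aut(H[S])\aut(F_h)$ and $\binom mj\le\eul^{\eta m}\eta^{-j}$. Also, $j\le M$ gives $\lambda\big(\binom m2-\binom s2\big)\le\lambda jm\le\eta m$. Therefore
\[
\mu(H[S]\sqcup F_h)^{-1/2}\le\eul^{\eta m}\eta^{-j/2}\big(\mu(S)\nu(F_h)\big)^{-1/2}\le\Phi^{-1/6}\,w(S,h),
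\]
where
\[
w(S,h)=\eul^{\eta m}\cdot\mu(S)^{-1/3}\cdot(\kappa z)^j\eul^{-\gamma(h)/3}.
\]
Let $W_m$ be the sum of $w$ over the pairs of size $m$ in $\cR$. By Lemma~\ref{lem:second}, it suffices to show that $\sum_{m\ge1}W_m\le1/2$.

\medskip\noindent\emph{Small pairs.}
If $m\le M$, then $s\le K/p$, so $\mu(S)^{-1/3}\le(\kappa z)^s$. Thus
\begin{equation}\label{eq:small}
W_m\le(192\Delta)^m(\eul\kappa z)^m\le(2\kappa)^m.
\end{equation}

\noindent\emph{Large pairs.}
Fix $m>M$ and put $\theta=\eta/(12\lambda m)<1/12$. Lemma~\ref{lem:few} gives
\begin{equation}\label{eq:gf}
\sum_P(2z)^{|P|}\eul^{-\theta\gamma(P)}\le6z\Delta\cdot\frac{49m}\eta\le\eta m,
\quad\text{so}\quad
\sum_{S\subseteq V(H)}(2z)^{|S|}\eul^{-\theta\gamma(S)}\le\eul^{\eta m}.
\end{equation}
The surplus of a heap is at least that of its bottom. By~\eqref{eq:heaps} and~\eqref{eq:gf}, for every $j$,
\begin{equation}\label{eq:heapsum}
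\sum_{|h|=j}(\kappa z)^j\eul^{-\gamma(h)/3}\le\kappa^j\eul^{\eta m}.
\end{equation}

Next we sum over the sets $S$ of a given size $s\le m$. Since $\mu(S)\ge1$, the upper bound in Lemma~\ref{lem:surplus} shows that
\begin{equation}\label{eq:interpolate}
\mu(S)^{-1/3}\le\mu(S)^{-1/4-\theta}\le\eul^{\eta m}\mu(S)^{-1/4}\eul^{-\theta\gamma(S)}.
\end{equation}
Call $S$ \emph{scarce} if $\mu(S)<K^s$. All other sets have $\mu(S)^{-1/4}\le(\kappa z)^s$, and~\eqref{eq:gf} gives
\begin{equation}\label{eq:abundant}
\sum_{S\text{ not scarce}}\mu(S)^{-1/3}\le\eul^{2\eta m}\kappa^s.
\end{equation}

Suppose that there is a scarce set $S_0$ of size $s$. By~\eqref{eq:hyp}, this requires $s>K/p$. Let $S$ be any scarce set of size $s$, and let $a=|S\sm S_0|$. Lemma~\ref{lem:uncross} implies $1\le4^s2^{\Delta s}\eul^{-pa^2/2}K^{2s}$. Hence $pa^2\le(3\Delta+4\log K)s$, and so $a\le\delta s$. Now $S$ is determined by $S_0\sm S$ and the components of $S\sm S_0$. Each of these components either touches $S_0$ or is also a component of $S$. Using~\eqref{eq:pieces} for the first kind and~\eqref{eq:gf} for the second, we get
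\begin{align*}
\sum_{S\text{ scarce}}\eul^{-\theta\gamma(S)}
&\le z^{-2\delta s}\sum_{S\text{ scarce}}z^{|S_0\sm S|}\,z^{|S\sm S_0|}\eul^{-\theta\gamma(S)}\\
&\le z^{-2\delta s}(1+z)^s\exp(3z\Delta s+\eta m)\le\eul^{2\eta m},
\end{align*}
where the last step uses~\eqref{eq:constants} and $4z\Delta\le\eta/2$. By~\eqref{eq:hyp} we have $\mu(S)^{-1/4}\le\eul^{-7\eta s}$, so~\eqref{eq:interpolate} yields
\begin{equation}\label{eq:scarce}
\sum_{S\text{ scarce}}\mu(S)^{-1/3}\le\eul^{3\eta m-7\eta s}.
\end{equation}

Combining~\eqref{eq:heapsum}, \eqref{eq:abundant} and~\eqref{eq:scarce}, and recalling that $\kappa\le\eul^{-7\eta}$, we find
\begin{align*}
W_m&\le\sum_{s=0}^m\eul^{2\eta m}\kappa^{m-s}\big(\eul^{2\eta m}\kappa^s+\IND\{s>K\}\,\eul^{3\eta m-7\eta s}\big)\\
&\le(m+1)\big((\eul^{4\eta}\kappa)^m+\IND\{m>K\}\,\eul^{-2\eta m}\big).
\end{align*}
With~\eqref{eq:small}, this shows that $\sum_{m\ge1}W_m\le1/2$ if $\kappa$ is small and $C$ is large.
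\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:density}]
Put $\Delta=d^{\eps/11}$. Let $F$ be an induced subgraph of $H$ with $s\ge1$ vertices and $c$ components, so that $e(F)\le rs-c$. Following a spanning forest, we see that $\aut(F)\le s^c\Delta^{s-c}\le s^{c-1}(2\Delta)^s$. Since $ps\le2\log d$ and $q^{s/2}\le d^{1-\eps/2}$, for large $d$ we obtain
\begin{equation}\label{eq:density}
\mu(F)\ge\frac{(ps)^{1-c}}p\Big(\frac{dq^{-s/2}}{2\Delta}\Big)^s\ge\frac1p\Big(\frac{d^{\eps/2}}{4\Delta\log d}\Big)^s\ge\frac{d^{2\eps s/5}}p.
\end{equation}
Let $C$ be the constant of Theorem~\ref{thm:bounded} with $1$ in place of $\eps$. For large $d$ we have $d^{2\eps/5}\ge C\Delta^4$, so that theorem applies. Finally, $\Phi\ge d^{2\eps/5}/p\to\infty$, because $dp^{-r}=n\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:forests}]
Let $d=np$, and note that $\lambda\le5p$. We verify~\eqref{eq:hyp} with $\eps/2$ in place of $\eps$. Let $F$ be an induced subgraph of $T$ on $s\ge1$ vertices. If $s\le\frac32\log_qd$, then~\eqref{eq:density}, with $r=1$ and $\eps=1/2$, gives $\mu(F)\ge d^{s/5}/p$. For large $d$ this is at least $K^s$, and the range includes all $s\le K/p$.

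Now let $s>\frac32\log_qd$, and let $\beta$ be the probability that a vertex has at most $\Delta$ neighbours in a given set of $s$ others. This is largest when $s$ is smallest, so $\beta\le d^{-3/2}(\log d)^{O(\Delta)}\le1/d$. An induced copy of $T$ consists of an induced copy of $F$ and $a=|T|-s$ further vertices, each with at most $\Delta$ neighbours in that copy. Taking expectations in the Poisson model of Section~\ref{sec:second} gives
\[
\mu(T)\le\mu(F)\frac{(n\beta)^a}{a!}\le\mu(F)\,\eul^{1/p}\le\mu(F)\,\eul^{4s/\log d}.
\]
Hence $\mu(F)\ge(1+\eps/2)^s$ for large $d$. Both $d^{1/5}/p$ and $\log_qd$ tend to infinity with $n$, and therefore so does $\Phi$.
\end{proof}

\section{Sampling}\label{sec:sampling}

In this section we treat graphs of arbitrary degree and complete the proof of Theorem~\ref{thm:main}. The tool is the fragmentation argument of~\cite{ALWZ,FKNP}, in the planted form of~\cite{MNSZ2}, run simultaneously along a chain of sets of geometrically growing size. To our recollection this use of a chain is the device behind~\cite{OpenAI}. We claim no originality for Lemma~\ref{lem:tree}, but we prove it in full.

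For a finite set $X$, let $X_\rho$ contain each element independently with probability $\rho$. A \emph{scheme} with \emph{capacities} $\ell_1,\dots,\ell_r$ is a finite rooted tree with all leaves at depth $r$, together with the following data. Each node $v$ at depth $i\ge1$ has a label $A_v\subseteq X$ of size at most $\ell_i$, and the labels along any path from the root are pairwise disjoint. Each non-leaf node has a probability distribution on its children. The scheme is \emph{$(D,\sigma)$-spread} if a random child $c$ of any node satisfies $\prob{R\subseteq A_c}\le D\sigma^{|R|}$ for all $R\subseteq X$. A set \emph{covers} the scheme if it contains all labels along some path from the root to a leaf.

\begin{lemma}\label{lem:tree}
Suppose that $2^{25}r\sigma\le1$. A $(1,\sigma)$-spread scheme with capacities $1,16,\dots,16^{r-1}$ is covered by $X_{2^{25}r\sigma}$ with probability at least $3/4$.
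\end{lemma}

\begin{proof}
We first describe one round. Take a $(4,\sigma)$-spread scheme with $\ell_1\ge1$ and $\ell_{i+1}=16\ell_i$, and let $W=X_\rho$, where $\rho=2^{20}\sigma$. We classify the nodes as good or bad, starting with the leaves, which are all good. Let $v$ be a node whose children have capacity $\ell$. A \emph{substitute} for a child $c$ is a good child $c'$ of $v$ such that
\[
A_{c'}\sm W\subseteq A_c\qquad\text{and}\qquad|A_{c'}\sm W|\le\ell/2.
\]
We say that $c$ \emph{fails} if it has no substitute, and that $v$ is good if its failing children have total probability at most $2^{-\ell}$. Whether a node is good depends only on the intersection of $W$ with the labels strictly below it. This event is therefore independent of the intersection of $W$ with the node's own label.

We show by induction that $v$ is bad with probability at most $2^{-\ell}$. We may assume that each child is bad with probability at most $2^{-16\ell}$. Let $c$ and $c'$ be random children of $v$, independent of each other and of $W$. For $U\subseteq X$, put
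\[
Z(U)=\mathbb E_{c'}\big[\rho^{-|A_{c'}|}\IND\{A_{c'}\subseteq U\}\big].
\]
Then $\prob{W\cup A_c=U}=Z(U)\prob{W=U}$, so $\prob{Z(W\cup A_c)\le8^{-\ell}}\le8^{-\ell}$. If $c$ fails, then every child contributing to $Z(W\cup A_c)$ is bad or shares more than $\ell/2$ elements of its label with $A_c$. Using the independence noted above, and then summing over the at most $2^\ell$ possible values of $A_c\cap A_{c'}$ for given $c$, we get
\begin{align*}
\expn{Z(W\cup A_c)\IND\{c\text{ fails}\}}
&\le\expn{\rho^{-|A_c\cap A_{c'}|}\big(2^{-16\ell}+\IND\{|A_c\cap A_{c'}|>\ell/2\}\big)}\\
&\le4\cdot2^\ell\big(2^{-16\ell}+2^{-10\ell}\big)\le8\cdot2^{-9\ell}.
\end{align*}
Thus $\prob{c\text{ fails}}\le2^{-3\ell}+8\cdot2^{-6\ell}\le2^{-2\ell}$, and Markov's inequality completes the induction. In particular, the root is good with probability at least $1/2$. In that case we call the round \emph{successful}.

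Working upwards, we build a new scheme below each good node $v$. Keep the children that do not fail, and renormalise their probabilities. For each such child $c$ choose a substitute $c'$, give $c$ the label $A_{c'}\sm W$, and attach to $c$ a copy of the new scheme below $c'$. The labels along any new path are those along an old path with $W$ removed. So they are disjoint, and if $U$ covers the new scheme, then $U\cup W$ covers the old one. All capacities are halved. Since the new label of $c$ lies in $A_c$, the constant $D$ at a depth of capacity $\ell$ grows by a factor of at most $(1-2^{-\ell})^{-1}$.

Now start with the given scheme and perform independent rounds, replacing the scheme after each successful one. Whenever the first capacity drops to $1/2$, the labels at depth $1$ are empty, and we make any child the new root. The scheme remains $(4,\sigma)$-spread, as $\prod_{i\ge0}(1-2^{-2^i})^{-1}<4$. After $4r-3$ successful rounds only a root is left, and the union of the samples covers the original scheme. The expected number of rounds needed is at most $8r$, so $32r$ rounds suffice with probability at least $3/4$. The union of $32r$ samples is distributed as $X_{\rho'}$ for some $\rho'\le2^{25}r\sigma$.
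\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $n_E=n_E(H,p)$, and note that $n_E\ge1$. The bound $n_c=O(\Delta^4n_E)$ follows from Theorem~\ref{thm:bounded} with $\eps=1$ and $n=\lceil Kn_E\rceil$, since then $\Phi\ge K\ge8$.

For the logarithmic bound, let $\ell_i=16^{i-1}$, and let $r$ be minimal with $\ell_r\ge|H|$. Put $n_1=2^{17}n_E$ and $H_r=H$. Given $H_i$ with $|H_i|\le\ell_i$, let $H_{i-1}$ be an induced subgraph of $H_i$ that maximises
\[
\psi_i(F)=\ind(F,H_i)/\mu_{n_1}(F).
\]
The graph with no vertices has $\psi_i=1$, while $\psi_i(F)\le2^{\ell_i-17|F|}$ by the definition of $n_E$. Hence $|H_{i-1}|\le\ell_i/17\le\ell_{i-1}$. In particular, $H_0$ has no vertices.

Keep $H$ and $p$ fixed, and let $\Gamma=G(N,p)$ with $N\to\infty$. We claim that \textbf{whp} the following holds for every $i$ and every vertex set $U$ of size at most $|H|$. If $F=\Gamma[U]$, then the number of sets $U'\supseteq U$ with $\Gamma[U']\cong H_i$ is
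\begin{equation}\label{eq:extensions}
(1+o(1))\ind(F,H_i)\frac{\mu_N(H_i)}{\mu_N(F)}=(1+o(1))\,\psi_i(F)\Big(\frac{n_1}N\Big)^{|U|}\mu_N(H_i).
\end{equation}
By symmetry and double counting, this is the expectation conditional on $\Gamma[U]$. The claim is trivial unless $\ind(F,H_i)>0$ and $j=|H_i|-|U|>0$. In that case the expectation is $\Theta(N^j)$, and the edges at one vertex outside $U$ affect the count by $O(N^{j-1})$. By Azuma's inequality with vertex exposure, a relative error of $N^{-1/4}$ has probability $\exp(-\Omega(\sqrt N))$. A union bound over $U$ and $i$ proves the claim.

Fix such a graph $\Gamma$. We define a scheme on $X=V(\Gamma)$ whose nodes at depth $i$ are the chains $\emptyset=U_0\subseteq U_1\subseteq\dots\subseteq U_i$ with $\Gamma[U_j]\cong H_j$ for all $j\le i$. The label of this chain is $U_i\sm U_{i-1}$. Its children are its extensions by one more set, with the uniform distribution; they exist for $i<r$ by~\eqref{eq:extensions}. Consider a node at depth $i-1$ and a non-empty set $R$ that lies in the label of one of its children. By~\eqref{eq:extensions} and the choice of $H_{i-1}$, the label of a random child contains $R$ with probability
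\[
(1+o(1))\frac{\psi_i(\Gamma[U_{i-1}\cup R])}{\psi_i(H_{i-1})}\Big(\frac{n_1}N\Big)^{|R|}\le\Big(\frac{2n_1}N\Big)^{|R|}.
\]
So the scheme is $(1,2n_1/N)$-spread. Let $W=X_\rho$ with $\rho=2^{26}rn_1/N$. By Lemma~\ref{lem:tree}, $\Gamma[W]$ contains an induced copy of $H$ with probability at least $3/4$.

Finally, let $n=\lfloor2^{29}rn_1\rfloor$, so that $\prob{|W|>n}\le1/8$. When $\Gamma$ is random and $W$ is given, $\Gamma[W]$ is distributed as $G(|W|,p)$. Letting $N\to\infty$, we conclude that $G(n,p)$ contains an induced copy of $H$ with probability at least $5/8$. Since $r=O(\log|H|)$, the proof is complete.
\end{proof}

\begin{remark}\label{rem:tight}
The logarithm is necessary. Let $H$ be obtained from a large clique $K_t$ by subdividing every edge once, and let $p=t^{-4}$. Suppose that an induced subgraph $F$ has $a$ branch vertices, $b$ subdividing vertices of degree less than two, and $c$ subdividing vertices of degree two. As $H$ has no $4$-cycle, an automorphism of $F$ is determined by its values on the first two kinds of vertices. So $\aut(F)\le|H|^{a+b}\le p^{-a-b}$. Since $e(F)\le b+2c$, we get $\mu_n(F)\ge(np^2/2)^{|F|}$, and hence $n_E\le2p^{-2}$.

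Now let $n=\lfloor\frac14p^{-2}\log t\rfloor$. If a $t$-set $B$ is the set of branch vertices of an induced copy, then each pair in $B$ is the neighbourhood in $B$ of some vertex outside $B$. For one pair this has probability at most $1-(1-p^2)^n\le1-t^{-1/2}$. These events say that certain bins are occupied when balls are thrown independently, so they are negatively associated~\cite{DR}. Thus $H$ appears with probability at most $n^t\exp\big(-\binom t2t^{-1/2}\big)=o(1)$, which shows that $n_c=\Omega(n_E\log|H|)$.
\end{remark}

\section{Concluding remarks}

\begin{itemize}
\item We do not know the optimal dependence on $\Delta$ in Theorem~\ref{thm:main}. Remark~\ref{rem:tight} shows that a factor of order $\log\Delta$ is needed, and we conjecture that $n_c=O(n_E\log\Delta)$. This would imply both of our bounds. The heap expansion pays a power of $\Delta$ for counting connected sets, so it seems unlikely to give this by itself.

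\item The proofs give no efficient way of finding the copy. Already for independent sets in $G(n,d/n)$, no polynomial-time algorithm is known that exceeds half of the optimal size by a constant factor for large $d$ (see the discussion in~\cite{DGK}). It would be interesting to identify, for a general graph $H$, an algorithmic counterpart of $n_E(H,p)$.
\end{itemize}

\end{document}
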